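# Exact Thermal Eigenstates of a Nonintegrable Spin Chain at Every Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Explicit thermal eigenstates of nonintegrable spin chains have so far been available only at infinite temperature. We construct them at every temperature for a single translation-invariant nearest-neighbor chain with 14 states per site. They approach the Gibbs state on any fixed number of sites, contiguous or not, and obey a volume law whose coefficient is the thermal entropy density. For almost all couplings, the chain provably has no local conserved quantity besides the energy, and one dynamical sector carries almost all of the Gibbs weight. The states consist of short blocks, paired across the ring and separated by walls of vanishing density. On $N$ sites, each state is given by a formula in the eigenvectors of one matrix of dimension at most $N^{1/4}$, and is prepared exactly by a circuit of polynomial size.

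---

***Introduction—*** The eigenstate thermalization hypothesis (ETH) attributes the relaxation of isolated quantum systems to the thermal character of individual energy eigenstates [1–3]. Its weak form, which concerns most eigenstates, is known for translation-invariant chains [4,5]. The proofs are averaging arguments, however, and do not point to any particular state.

Chiba and Yoneta [6] gave explicit examples. Their entangled antipodal pair (EAP) states join opposite sites of a ring by Bell pairs. These states are maximally mixed on short intervals, and are zero modes of Hamiltonians that provably lack nontrivial local conserved quantities. Related zero modes exist in many models [7–9]. Hokkyo [10] found stabilizer eigenstates that are thermal on any three sites, and Qian and Liu [11] reached any fixed number of sites by superposing different pairings.

All these constructions belong to the inverse temperature $\beta=0$. Imaginary-time evolution turns an EAP state into a thermal state at $\beta\neq0$ [6,12], but the result is not an eigenstate. Reference [6] left finite-temperature eigenstates as a challenge, and to our knowledge it has remained open.

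In this Letter, we construct exact thermal eigenstates of one nonintegrable Hamiltonian for every real $\beta$. We cut the ring into blocks by frozen walls, a device familiar from Hilbert-space fragmentation [13,14]. The obstacle is that a wall of fixed size which survives beside arbitrary states gives a local conserved quantity. We therefore use walls whose removal needs free space quadratic in their length, in the spirit of the fragile fragmentation of Ref. [15]. Every finite wall can be removed, yet walls of length $O(\sqrt L)$ confine arbitrary contents in blocks of length $L$. Proofs are in the Supplemental Material.

***Model—*** We consider a ring of $N$ sites. The basis states of a site are 14 letters: a blank $0$, a letter $f$, a marker $m$, five corridor letters
$$\mathcal C=\{e_0,e_1,a_0,a_1,t\},$$
and barred copies of $m$ and of the corridor letters. The mirror image $\bar u$ of a word $u$ is obtained by reversing it and exchanging barred with unbarred letters, with $0$ and $f$ unchanged.

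For $c,c'\in\mathcal C$, the following pairs and their mirror images are called *bound*:
$$mc,\qquad cc'\ \ (\text{except }a_0t,\ a_1t),\qquad cf\ \ (c\ne t),\qquad ff .$$
A pair $xy$ is *loose* if it is not bound, $x\neq\bar m$, and $y\ne m$. The *moves* are the following replacements and their mirror images:

$$
\begin{array}{llll}
\text{M1:}& 0\,m\leftrightarrow m\,e_0 &\quad\text{M5:}& m\,e_0\leftrightarrow m\,t\\
\text{M2:}& x_1y_0\leftrightarrow x_0y_1\ \ (x,y\in\{e,a\}) &\quad\text{M6:}& t\,e_i\leftrightarrow e_i\,t\ \ (i=0,1)\\
\text{M3:}& a_0e_0\leftrightarrow e_1a_0 &\quad\text{M7:}& x\,m\leftrightarrow 0\,m\ \ (x\neq0,\bar m)\\
\text{M4:}& a_0f\leftrightarrow e_0f &\quad\text{M8:}& xy\leftrightarrow 00\ \ (xy\ne00\text{ loose}).
\end{array}
$$

A corridor between $m$ and $f$ holds particles $a$ and empty cells $e$, and the subscript 1 denotes a mobile charge. A particle creates a charge at each step toward $f$, where it is absorbed. The marker can retreat to make room for these charges. The trigger $t$ can destroy $f$, but it starts at the marker and cannot pass a particle.

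The Hamiltonian is
$$
H=\sum_{i}h_{i,i+1},\qquad h=\sum_{x,y}U_{xy}|xy\rangle\langle xy|+\sum_{\mu\leftrightarrow\mu'}v_{\mu\mu'}\bigl(|\mu\rangle\langle\mu'|+|\mu'\rangle\langle\mu|\bigr). \tag{1}
$$
The second sum runs over the moves. The couplings $U,v$ are real and independent of $N$ and $\beta$.

***Paired blocks as an energy eigenstate—*** Fix an integer $L$ with
$$20\le L\le\tfrac14\log_{14}N. \tag{2}$$
The *load* $\lambda(u)$ of a word $u$ over $\mathcal C$ is its number of charges plus the sum, over its particles, of the number of letters to their right. We call $u$ *heavy* if $\lambda(u)\ge L$ and no particle lies to the left of a trigger. A word of length $L$ is *sealed* if it has the form
$$\bar u'\,\bar m\;w\;m\,u\qquad(u,u'\text{ heavy},\ w\text{ arbitrary}). \tag{3}$$
For $\ell=\lceil\sqrt{2L}\,\rceil+1$, the word consisting of $\ell$ letters $a_0$ is heavy. Sealing therefore requires fixing only $2\ell+2$ letters.

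Let $\Pi$ project onto the sealed words. Let $K$ be the Hamiltonian of $L$ sites, including the two bonds to outer neighbors held in the state $f$. No move can unseal a block or alter these neighbors (Lemma 1), so $[K,\Pi]=0$. Let $|\phi_\alpha\rangle$, $\alpha=1,\dots,D$, be an orthonormal eigenbasis of $K$ in the range of $\Pi$, with eigenvalues $\varepsilon_\alpha$. By Eq. (2), $D\le N^{1/4}$. Set
$$P=L+1,\qquad M=\Bigl\lfloor \frac{N-N^{1/3}}{2P}\Bigr\rfloor,\qquad R=N-2MP,\qquad p_\alpha=\frac{e^{-\beta\varepsilon_\alpha}}{\sum_{\alpha'}e^{-\beta\varepsilon_{\alpha'}}}.$$

Choose integers $n_\alpha\ge0$ with $\sum_\alpha n_\alpha=M$ and $|n_\alpha-Mp_\alpha|<1$. Let $\mathcal W$ be the set of sequences $(\alpha_0,\dots,\alpha_{M-1})$ in which each $\alpha$ occurs $n_\alpha$ times. With indices modulo $M$, define
$$
|\Phi_j\rangle=\frac1{\sqrt{|\mathcal W|}}\sum_{\vec\alpha\in\mathcal W}|f\rangle^{\otimes R}\otimes\bigotimes_{b=0}^{M-1}\bigl(|\phi_{\alpha_b}\rangle|f\rangle\bigr)\otimes\bigotimes_{b=0}^{M-1}\bigl(|\phi_{\alpha_{b-j}}\rangle|f\rangle\bigr). \tag{4}
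$$
We call the first $R$ sites the *filler*, and two blocks that share an index $\alpha_b$ *twins*. For real eigenvectors, $|\Phi_0\rangle$ is an EAP state of sealed blocks, projected onto fixed occupation numbers. This projection sets the temperature.

Finally, we superpose the positions of the walls and, as in Ref. [11], the pairings. Let $\mathcal T$ be the one-site translation, let $J=\lfloor N^{1/3}\rfloor$, and let $g$ be the least integer with $g\ge R$ and $g\equiv1\pmod P$. Our state is
$$
|\Psi_\beta\rangle=\frac1{\sqrt J}\sum_{j=0}^{J-1}|\Psi^{(j)}\rangle,\qquad |\Psi^{(j)}\rangle=\mathcal T^{jg}|\Phi_j\rangle. \tag{5}
$$
We refer to the $|\Psi^{(j)}\rangle$ as *branches*.

**Theorem 1.** *For all couplings and all real $\beta$, $|\Psi_\beta\rangle$ is a normalized eigenstate of $H$ with eigenvalue*
$$E_\beta=2\sum_\alpha n_\alpha\varepsilon_\alpha+R\,U_{ff}.$$
*It can be prepared exactly from a product state, using ancillas, by a number of two-site gates polynomial in $N$.*

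***Thermal properties—*** Let $\rho^{\rm can}\propto e^{-\beta H}$ be the Gibbs state on the full Hilbert space of the ring, and let $s=S(\rho^{\rm can})/N$ be its entropy density. We write $\Psi_X$ for the reduced density matrix of $|\Psi_\beta\rangle$ on a set $X$.

**Theorem 2.** *There is a constant $C$, depending only on $\beta$ and the couplings, such that for all $N$ and $L$ obeying Eq. (2):*

*(i) Every set of sites $X$ satisfies*
$$\|\Psi_X-\rho^{\rm can}_X\|_1\le C|X|/\sqrt L. \tag{6}$$

*(ii) Every interval $X$ with $|X|\le N/2$ satisfies*
$$\bigl|S(\Psi_X)-s|X|\bigr|\le C\bigl(|X|/\sqrt L+N^{2/3}\bigr). \tag{7}$$

With the largest allowed $L$, the error in Eq. (6) vanishes for all sets of $o(\sqrt{\log N})$ sites. Thus $|\Psi_\beta\rangle$ is in microscopic thermal equilibrium [16], the notion used in Ref. [6]. It is also in few-body thermal equilibrium [3], which EAP states are not. In particular, $E_\beta/N$ approaches the canonical energy density. By Eq. (7), the half-chain entanglement entropy is $sN/2+o(N)$.

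***Nonintegrability—*** An operator has *length at most $k$* if it is a sum of terms each supported on $k$ consecutive sites. As in Refs. [6,17], nonintegrability means the absence of nontrivial conserved quantities of this form.

**Theorem 3.** *Suppose that the couplings are algebraically independent over $\mathbb Q$ and that $N\ge6$. Then every operator of length at most $N/2$ that commutes with $H$ is a linear combination of $H$ and the identity.*

Almost all couplings qualify. By the Lindemann–Weierstrass theorem, one explicit choice assigns them the values $\exp\sqrt2,\exp\sqrt3,\exp\sqrt5,\dots$, with a different prime for each.

Theorem 3 alone would allow typical configurations to break into isolated pieces, as they do in the frozen phases of constrained models [18]. This happens at no temperature.

**Theorem 4.** *Let $\Pi_{\rm main}$ project onto the configurations that the moves connect to $00\cdots0$. For all couplings and all real $\beta$, there are $C,c>0$ such that*
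$$\operatorname{Tr}[\rho^{\rm can}\Pi_{\rm main}]\ge1-Ce^{-cN^{1/3}}.$$

The eigenstates (5) lie outside this dominant sector, but no few-body observable distinguishes them from it as $L\to\infty$.

***Discussion—*** Theorems 1–3 provide exact thermal eigenstates of a fixed nonintegrable chain at every temperature. They are explicit in a weaker sense than EAP states, because Eq. (4) needs the diagonalization of $K$. The size of that problem is at most $N^{1/4}$, and for a prescribed accuracy it does not depend on $N$. Two further limitations are that the model is engineered and that the error bound decreases only logarithmically in $N$. At $\beta=0$, Refs. [6,10,11] give simpler states with smaller errors.

The eigenvalue $E_\beta$ is highly degenerate, and the volume law makes use of this. The thermal values of spatial averages do not depend on the chosen superposition. To see this, fix the walls and take any state in the span of the block arrangements with occupation numbers $2n_\alpha$. A one-block operator cannot connect two different arrangements. Hence the one-block density matrix, averaged over blocks, is always $\sum_\alpha(n_\alpha/M)|\phi_\alpha\rangle\langle\phi_\alpha|$, which is locally thermal away from the block ends by Sec. II below.

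We have not proved the ETH in the dominant sector. It also remains open whether finite-temperature eigenstates can be constructed for familiar unconstrained models, such as the mixed-field Ising chain.

---

---

# Supplemental Material

Constants, including those in $O(\cdot)$, depend only on $\beta$ and the couplings, and may change from line to line. Equation (2) ensures $2\ell+2\le L$, $P\le J\le M$, $R\le M$, and $Jg=O(N^{2/3})$ with $Jg\le N$.

## I. Proof of Theorem 1

**Lemma 1.** *If $z$ is sealed, any move applied to two adjacent letters of $fzf$ produces $fz'f$ with $z'$ sealed. No move acts on $ff$.*

*Proof.* Inspection shows that no move acts on $ff$ or $\bar mm$. By mirror symmetry, it remains to treat the pairs within $w\,m\,u\,f$.

Moves inside $w$ preserve the form (3). On the pair that ends in the marker, only M1 and M7 can act. The first prepends $e_0$ to $u$, which keeps $u$ heavy, and the second changes a letter of $w$.

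The word $u$ is nonempty. It does not end in $t$, since it would then contain no particle and have $\lambda(u)\le|u|<L$. All adjacent pairs in $m\,u\,f$ are therefore bound, and only the unmirrored moves M1–M6 act on them. These keep the final $f$.

They also conserve the load. Indeed, M3 trades one unit of distance for one charge, M4 creates or removes an uncharged particle at distance zero, and the others change neither the total charge nor any distance. Finally, triggers are created at the left end of $u$, particles are created at its right end, and the two never exchange places. Thus $u$ stays heavy. ∎

**Lemma 2.** *For $j\ne j'$, any configuration in $|\Psi^{(j)}\rangle$ differs from any configuration in $|\Psi^{(j')}\rangle$ on at least $\lfloor R/P\rfloor$ sites of the filler of branch $j$.*

*Proof.* Label the sites $0,\dots,N-1$. The fillers occupy the disjoint intervals $[jg,jg+R)$. The filler of branch $j$ thus lies in the periodic part of branch $j'$, and contains at least $\lfloor R/P\rfloor$ last sites of its blocks. These sites hold $f$ in branch $j$ and a letter of $\mathcal C$ in branch $j'$. ∎

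*Proof of Theorem 1.* By Lemma 1, $H$ acts on states with sealed blocks as the sum of one copy of $K$ per block and $RU_{ff}$. Every term in Eq. (4) contains $|\phi_\alpha\rangle$ exactly $2n_\alpha$ times, so it has eigenvalue $E_\beta$. The same holds for its translates. The branches are normalized, and they are orthogonal by Lemma 2.

For the circuit, initialize $D$ counters to the values $n_\alpha$. At step $b=0,\dots,M-1$, write $\alpha_b=\alpha$ into a new register with amplitude $[\text{counter}_\alpha/(M-b)]^{1/2}$, and decrease that counter by one. Each step needs at most $D$ rotations, each controlled by two integers not exceeding $M$. All counters end at zero, leaving the uniform superposition over $\mathcal W$.

Next, copy each label and apply $|\alpha\rangle\mapsto|\phi_\alpha\rangle$ on each block, an operation in dimension $14^L\le N^{1/4}$. Then permute the sites, controlled by a uniform superposition of $j$. By Lemma 2, $j$ is the unique index whose filler contains only $f$, so it can be uncomputed. Each stage uses polynomially many gates. ∎

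## II. Proof of Theorem 2

### A. Locality of Gibbs states

We use two known results.

**(A)** [19,20] Let $H'$ be a sum of uniformly bounded nearest-neighbor terms, not necessarily translation invariant. Let $V$ be a bounded Hermitian operator on at most three consecutive sites, and put $\Gamma=e^{-\beta(H'+V)/2}e^{\beta H'/2}$. There is a size-independent $G$ such that $\|\Gamma^{\pm1}\|\le G$. For every $r$, some $\Gamma_r$ supported within distance $r$ of $V$ satisfies $\|\Gamma-\Gamma_r\|\le Ge^{-r}$.

This is stated for open chains. It applies to rings after folding them into open chains of doubled sites.

**(B)** [19,21] For a translation-invariant finite-range interaction, the Gibbs state on any finite open chain satisfies
$$|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le Ce^{-d/\xi}\|A\|\|B\|$$
whenever $A$ and $B$ are supported on opposite sides of an interval of $d$ sites. The constants depend neither on the chain length nor on the supports.

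**Lemma 3.** *Let $H'$ be a sum of uniformly bounded nearest-neighbor terms on a ring. There are constants $\delta,\xi,C>0$ with the following properties.*

*(a) In the distribution $\langle\sigma|e^{-\beta H'}|\sigma\rangle/\operatorname{Tr}e^{-\beta H'}$ on configurations, each letter at each site has probability at least $\delta$, conditioned on any letters elsewhere.*

*(b) Suppose that two disjoint arcs of $d$ sites carry the terms $h$ and separate the remaining sites into arcs $I$ and $I'$. Then the bound in (B) holds for $A$ on $I$ and $B$ on $I'$.*

*(c) Let $V$ be as in (A), and suppose that the terms of $H'$ within distance $d$ of $V$ equal $h$. Adding $V$ changes the Gibbs marginal on any set at distance at least $d$ from $V$ by at most $Ce^{-d/\xi}$ in trace norm.*

*Proof.* (a) Let $H''$ be $H'$ without the two terms at site $i$. By (A), $\|e^{-\beta H'/2}|\sigma\rangle\|^2$ lies within a factor $G^2$ of $\|e^{-\beta H''/2}|\sigma\rangle\|^2$, which does not depend on $\sigma_i$. We may take $\delta=1/(14G^4)$.

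(b) Let $H''$ be $H'$ without the four bonds at the ends of the two arcs. Four applications of (A) give $e^{-\beta H'}=\Gamma e^{-\beta H''}\Gamma^\dagger$ with $\|\Gamma^{\pm1}\|\le G^4$ and $\|\Gamma-FF'\|=O(e^{-d/4})$. Here $F$ acts on $I$ and the adjacent quarters of the two arcs, and $F'$ likewise on the side of $I'$. For unit-norm $A$ and $B$,
$$\langle AB\rangle_{H'}=\frac{\langle(F^\dagger AF)(F'^\dagger BF')\rangle_{H''}}{\langle\Gamma^\dagger\Gamma\rangle_{H''}}+O(e^{-d/4}),$$
and the denominator is at least $G^{-8}$.

The Gibbs state of $H''$ is a product over $I$, $I'$, and the two arcs. Averaging over $I$ and $I'$ leaves bounded operators at opposite ends of the translation-invariant ladder formed by the arcs. By (B), the numerator factorizes up to an exponentially small error. Comparing with the cases $A=1$, $B=1$, and $A=B=1$ proves the claim.

(c) We have $\langle A\rangle_{H'+V}=\langle\Gamma^\dagger A\Gamma\rangle_{H'}/\langle\Gamma^\dagger\Gamma\rangle_{H'}$. Replace $\Gamma$ by $\Gamma_{d/2}$, which commutes with $A$, and apply (b) with $B=\Gamma_{d/2}^\dagger\Gamma_{d/2}$. ∎

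Lemma 3 also applies to $K$, if its two boundary terms are regarded as a bond that closes the block into a ring. Define
$$\gamma=\frac{e^{-\beta K}}{\operatorname{Tr}e^{-\beta K}},\qquad \gamma^\Pi=\frac{\gamma\Pi}{\operatorname{Tr}[\gamma\Pi]}=\sum_\alpha p_\alpha|\phi_\alpha\rangle\langle\phi_\alpha|.$$
Since fixing $2\ell+2$ letters seals a block, Lemma 3(a) gives
$$\operatorname{Tr}[\gamma\Pi]\ge\delta^{2\ell+2}. \tag{S1}$$

Choose an even $d=O(\ell)$ such that
$$\delta^{-2\ell-2}\bigl[e^{-d/2\xi}+(1-\delta)^{d/4}\bigr]\le e^{-\ell}.$$
We may assume $4d<L$, because Theorem 2 is trivial for bounded $L$. A site is *deep* if it lies in a block and is not among its first $d$ or last $d$ sites.

**Lemma 4.** *If $X$ consists of deep sites of one block, then $\|\gamma^\Pi_X-\gamma_X\|_1\le Ce^{-\ell}$.*

*Proof.* Write $\Pi=\Pi_0+\Pi_1$, where $\Pi_0$ selects the sealed words whose two corridors, with their markers, fit within the first and last $d/2$ sites. Then $\Pi_0$ is supported on those sites.

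A word selected by $\Pi_1$ has no blank in its first $d/2$ sites or none in its last $d/2$ sites. Hence $\operatorname{Tr}[\gamma\Pi_1]\le2(1-\delta)^{d/2}$ by Lemma 3(a). For a unit-norm $A$ on $X$, apply Lemma 3(b) to $\Pi_0A$ and the Cauchy–Schwarz inequality to $\Pi_1A$. This gives
$$\operatorname{Tr}[\gamma\Pi A]=\operatorname{Tr}[\gamma\Pi]\operatorname{Tr}[\gamma A]+O\bigl(e^{-d/2\xi}+(1-\delta)^{d/4}\bigr).$$
Divide by $\operatorname{Tr}[\gamma\Pi]$ and use Eq. (S1). ∎

### B. Reduced density matrices

Let $k=|X|$. We may assume $k\le\sqrt L$, since Eq. (6) is otherwise trivial for $C\ge2$. Then $k<\lfloor R/P\rfloor$, and Lemma 2 removes all interference terms:
$$\Psi_X=\frac1J\sum_j\Psi^{(j)}_X. \tag{S2}$$
Call a branch *good* if every site of $X$ is deep in it and no two of the blocks met by $X$ are twins.

*Most branches are good.* In the frame of branch $j$, a site $i$ has position $(i-jg)\bmod N$. It lies in the filler for at most one $j$. Since $g\equiv1\pmod P$ and $Jg\le N$, its position modulo $P$ runs cyclically through the residues, with at most one interruption. It therefore fails to be deep for at most $(2d+1)(J/P+2)+1$ values of $j$.

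For two given sites, the difference of their positions takes at most two values as $j$ varies. The difference of their block numbers thus takes at most four values. For twins it must equal $\pm j$ modulo $M$, which happens for at most eight $j$. The fraction of branches that are not good is therefore
$$O(kd/P+k^2/J)=O(k/\sqrt L). \tag{S3}$$

*Good branches are thermal.* Let $X_1,\dots,X_r$ be the parts of $X$ in different blocks. Each of these blocks has its twin traced out, so their joint state is diagonal in the basis $|\phi_\alpha\rangle$. Its weights are those of $r$ draws without replacement from an urn containing $n_\alpha$ balls of color $\alpha$.

Drawing with replacement repeats a ball with probability at most $k^2/2M$. Moreover, $\nu_\alpha=n_\alpha/M$ satisfies $\|\nu-p\|_1\le D/M$. Together with Lemma 4, these facts give
$$\Bigl\|\Psi^{(j)}_X-\bigotimes_{i=1}^r\gamma_{X_i}\Bigr\|_1\le\frac{k^2+kD}{M}+Cke^{-\ell}. \tag{S4}$$

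Now consider $\rho^{\rm can}$. At each of the at most $2k$ sites that border these blocks, replace the two bond terms of $H$ by their partial expectations in the state $|f\rangle$ of that site. Each replacement is a bounded three-site perturbation at distance at least $d$ from $X$. Afterward, the blocks are decoupled and have the Hamiltonian $K$. Lemma 3(c), applied to one replacement at a time, yields
$$\Bigl\|\rho_X^{\rm can}-\bigotimes_{i=1}^r\gamma_{X_i}\Bigr\|_1\le Cke^{-\ell}. \tag{S5}$$
Equations (S2)–(S5) prove part (i).

### C. Entanglement entropy

We first compute the entropy of a block,
$$S(\gamma^\Pi)=\beta\operatorname{Tr}[\gamma^\Pi K]+\log\operatorname{Tr}[\Pi e^{-\beta K}].$$
By Lemma 4 and Eq. (S5), every deep bond has energy $\langle h\rangle_{\rm can}+O(e^{-\ell})$, and only $O(\ell)$ bonds are not deep. By Eq. (S1), dropping $\Pi$ from the second term changes it by $O(\ell)$.

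Also, $H$ differs from the sum of the $2M$ block Hamiltonians by $O(M+R)$ in norm. It follows that
$$\log\operatorname{Tr}e^{-\beta K}=(P/N)\log\operatorname{Tr}e^{-\beta H}+O(1).$$
Hence $S(\gamma^\Pi)=Ps+O(\ell)$. By Fannes' inequality, the Shannon entropy of $\nu$ also satisfies
$$S(\nu)=Ps+O(\ell). \tag{S6}$$

Adding or removing $n$ sites changes an entropy by at most $n\log14$. All fillers lie in $W=[0,Jg)$, so Lemma 2 shows that Eq. (S2) holds for $X\setminus W$. The entropy of a mixture of $J$ states is within $\log J$ of their mean entropy. Therefore
$$S(\Psi_X)=\frac1J\sum_jS(\Psi_X^{(j)})+O(N^{2/3}).$$

Fix a branch. Apart from at most $J$ pairs, twins are separated by at least $N/2-R/2-JP$ sites in both directions around the ring. If both lie in $X$, they are within $O(R+JP)$ of its ends. After removing $O(N^{2/3})$ sites and discarding the pure $f$ sites, we are thus left with $r$ complete blocks, no two of them twins, where $rP=|X|+O(N^{2/3})$.

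Their entropy $S_r$ is that of $r$ draws without replacement. Subadditivity and the standard lower bound on multinomial coefficients give
$$rS(\nu)\ge S_r\ge\log|\mathcal W|-(M-r)S(\nu)\ge rS(\nu)-D\log(M+1).$$
Combining this with Eq. (S6) proves part (ii). ∎

## III. Proof of Theorem 3

Let $\mathfrak s$ be the space of traceless one-site matrices. Up to a constant, $H$ is a sum of one-site terms and of bond terms $\eta_i$, which are copies of one $\eta\in\mathfrak s\otimes\mathfrak s$. Consider the following conditions.

- **(a)** No nonzero $A\in\mathfrak s$ satisfies $[A\otimes1,\eta]=0$ or $[1\otimes A,\eta]=0$.
- **(b)** If $Y=\sum_iY_i$, with $Y_i\in\mathfrak s\otimes\mathfrak s$ on bond $i$, and $[Y,H]$ has length at most 2, then $Y\propto\sum_i\eta_i$.
- **(c)** There is no $Q$ of length exactly 3 for which $[Q,H]$ has length at most 2.
- **(d)** No nonzero sum of traceless one-site operators commutes with $H$.

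We use Theorems 1 and 2 of Hokkyo [22]. Under (a) and (b), the three-site part of any $Q$ as in (c) is proportional to $\sum_i[\eta_i,\eta_{i+1}]$. Under (a)–(c), there is no conserved quantity of length $k$ for $3\le k\le N/2$.

A conserved quantity of length at most 2 is then, by (b), a multiple of $H$ plus one-site terms. By (d), those terms are constant. It therefore suffices to establish (a)–(d).

Condition (a), the conjunction of (b) and (c), and condition (d) each assert that certain matrices have the largest possible rank. For (b) and (c), the matrix maps $Q$ of length at most 3 to the part of $[Q,H]$ of length greater than 2. Its kernel always contains $\sum_i\eta_i$ and the operators of length at most 1, and the conditions say that it is spanned by these.

The entries of all these matrices are rational linear forms in the couplings. If a condition holds at one point, the relevant minors are nonzero rational polynomials, and so it holds at all algebraically independent points. We may thus check each condition at a convenient point.

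### A. Conditions (a) and (b)

Take $U_{xy}=\delta_{xy}$. Set $v=1$ for M1, for its mirror image, and for the M8 moves with the loose pairs
$$c\bar c\ \ (c\in\mathcal C),\qquad \bar cc\ \ (c\in\mathcal C\setminus\{e_0\}),\qquad \bar e_0f,\qquad fe_0.$$
Set $v=0$ otherwise. Each of these 13 moves changes both letters. Hence $\eta=\Delta+V$, where $\Delta=\sum_x|xx\rangle\langle xx|-1/14$ and $V$ is the sum of the move terms. There are no one-site terms.

The changes of the left letter form a spanning tree on the alphabet. It joins $0$ to every other letter except $\bar m$, and joins $\bar m$ to $\bar e_0$. The changes of the right letter form the mirror tree. Each edge of either tree belongs to exactly one move.

Write $E_{xy}=|x\rangle\langle y|$, and let $\mathfrak d$ denote the traceless diagonal matrices. Then $\eta=\sum_\kappa A_\kappa\otimes B_\kappa$ for bases $\{A_\kappa\}$ and $\{B_\kappa\}$ of
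$$\mathcal A=\mathfrak d\oplus\operatorname{span}\{E_{xy}:\{x,y\}\text{ a left edge}\},\qquad \mathcal B=\mathfrak d\oplus\operatorname{span}\{E_{xy}:\{x,y\}\text{ a right edge}\}.$$
For each $\kappa$, either both factors are diagonal or both are matrix units. Only scalars commute with all of $\mathcal A$ or with all of $\mathcal B$, which proves (a).

For (b), the three-site part of $[Y,H]$ vanishes precisely when $[Y_i,\eta_{i+1}]=[\eta_i,Y_{i+1}]$ for all $i$. Apply to the first site a functional that annihilates $\mathcal A$, or to the third site one that annihilates $\mathcal B$. Condition (a) then shows that $Y_i\in\mathcal A\otimes\mathcal B$. We may therefore write
$$Y_i=\sum_\kappa A_\kappa\otimes\varphi_i(B_\kappa)=\sum_\kappa\psi_i(A_\kappa)\otimes B_\kappa$$
with linear maps $\varphi_i$ on $\mathcal B$ and $\psi_i$ on $\mathcal A$. The equation becomes
$$[\varphi_i(B),A]=[B,\psi_{i+1}(A)]\qquad(A\in\mathcal A,\ B\in\mathcal B). \tag{S7}$$

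Take $B=T\in\mathfrak d$. Choosing $A\in\mathfrak d$ in Eq. (S7) shows that, for $x\ne y$,
$$\varphi_i(T)_{xy}=\omega_{xy}(T_x-T_y)$$
with $\omega_{xy}$ independent of $T$. Now choose $A=E_{yz}$ for a left edge $\{y,z\}$. The $(x,z)$ entry of Eq. (S7) reads
$$\omega_{xy}(T_x-T_y)=(T_x-T_z)\,\psi_{i+1}(E_{yz})_{xz}.$$
A choice of $T$ with $T_x=T_z\ne T_y$ gives $\omega_{xy}=0$. Thus $\varphi_i(\mathfrak d)\subset\mathfrak d$, and symmetrically $\psi_i(\mathfrak d)\subset\mathfrak d$.

It follows that $Y_i$ has no component that is diagonal on exactly one site. Both maps therefore also preserve the off-diagonal subspaces. Equation (S7) with $B=T$ and $A=E_{xy}$ now gives
$$\psi_{i+1}(E_{xy})=\theta_{xy}E_{xy},\qquad \varphi_i(T)_{xx}-\varphi_i(T)_{yy}=\theta_{xy}(T_x-T_y).$$
In particular, $\theta_{xy}=\theta_{yx}$. Similarly, $\varphi_i(E_{yz})=\theta'_{yz}E_{yz}$ with $\theta'_{yz}=\theta'_{zy}$ on right edges.

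If a left edge $\{x,y\}$ meets a right edge $\{y,z\}$, then $[E_{yz},E_{xy}]\ne0$, and Eq. (S7) forces $\theta_{xy}=\theta'_{yz}$. Such incidences connect all edges of the two trees, so all these numbers equal one constant $c_i$. Since the left tree is spanning, $\varphi_i=c_i$ on $\mathfrak d$ as well. Equation (S7) and (a) then give $\psi_{i+1}=c_i$. Thus $Y_i=c_i\eta_i$ and $Y_{i+1}=c_i\eta_{i+1}$ for every $i$, which proves (b).

### B. Condition (c)

Keep the same couplings. Suppose that $Q=\sum_i[\eta_i,\eta_{i+1}]+Q'$ violates (c), where $Q'$ has length at most 2. Then $\langle\sigma|[Q,H]|\sigma\rangle$ is a sum of functions of two adjacent letters.

The contribution of $Q'$ already has this form. Indeed, commutators with $\Delta$ have zero diagonal, and a letter changed by $V_i$ can be restored only by an operator acting on its site, so only terms on the same bond contribute.

The terms $[V_i,V_{i+1}]$ in $Q$ change both sites $i$ and $i+2$. No single term of $H$ restores both, so they contribute nothing. The remaining part of $Q$ is $\sum_i[G_i,V_i]$ with $G_i=\Delta_{i-1}-\Delta_{i+1}$, and it contributes
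$$2\sum_i\sum_{\sigma'}|\langle\sigma'|V_i|\sigma\rangle|^2\,\bigl[G_i(\sigma)-G_i(\sigma')\bigr]. \tag{S8}$$

Fix $\sigma_i=f$, and let $\sigma_{i-1}\in\{f,0\}$ and $\sigma_{i+1}\in\{e_0,0\}$. The only term of Eq. (S8) that depends on both neighbors is
$$2\,\delta_{\sigma_{i+1},e_0}\bigl(\delta_{\sigma_{i-1},f}-\delta_{\sigma_{i-1},0}\bigr).$$
Its mixed difference in these two variables equals 4. For a sum of functions of adjacent letters, that difference vanishes. This contradiction proves (c).

### C. Condition (d)

Take $U_{xy}=\delta_{xy}$. Give a small amplitude $\epsilon\ne0$ to M1 and to every M8 move with $x,y\ne0$, and switch off the other moves. Then $\eta=\Delta+\epsilon V$, where $V$ again changes both letters. If $\sum_iq_i$ is conserved, then
$$[q_i\otimes1+1\otimes q_{i+1},\eta]=0.$$

Let $q_i^{\rm o}$ be the off-diagonal part of $q_i$. The map $q^{\rm o}\mapsto[q^{\rm o}\otimes1,\Delta]$ is injective. The components of the equation that are off-diagonal on exactly one site therefore give
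$$\|q_i^{\rm o}\|\le C|\epsilon|\,\|q_{i+1}^{\rm o}\|,\qquad \|q_{i+1}^{\rm o}\|\le C|\epsilon|\,\|q_i^{\rm o}\|.$$
For small $\epsilon$, all $q_i$ are diagonal, and their sum is preserved by each active move.

Shift each $q_i$ by a constant so that $q_i(0)=0$. Then $q_i(x)+q_{i+1}(y)=0$ for every loose pair of nonblank letters. These pairs include
$$m\bar m,\quad f\bar m,\quad mf,\quad c\bar m,\quad \bar cf,\quad m\bar c,\quad fc\qquad(c\in\mathcal C).$$
They connect all left letters other than $0,\bar m$ with all right letters other than $0,m$. Hence $q_i$ takes one value $c_i$ on the former, and $q_{i+1}$ takes the value $-c_i$ on the latter.

Move M1 gives $c_{i+1}=q_{i+1}(m)=q_i(m)+q_{i+1}(e_0)=0$. All $q_i$ therefore vanish, which proves (d) and Theorem 3. ∎

## IV. Proof of Theorem 4

We use a growing-droplet argument of the kind familiar from bootstrap percolation [23].

**Lemma 5.** *Suppose that sites $1,\dots,n_0$ are blank, with $n_0\ge1$. Suppose also that, for each $n_0\le n<N$, the run of letters of $\mathcal C$ starting at site $n+2$ has a length $r$ with $r^2<n$. Then the moves connect the configuration to $00\cdots0$.*

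*Proof.* Assume that the first $n$ sites are blank and the others hold their original letters. If the next letter is not $m$, it is already blank or M8 erases it.

Otherwise, the blanks are followed by $m\,u\,z$, where $u$ is a word of length $r$ over $\mathcal C$ and $z\notin\mathcal C$. It suffices to create one blank within $m\,u\,z$. Indeed, a letter of $\mathcal C\cup\{m\}$ followed by a blank forms a loose pair, as does a blank followed by a letter of $\mathcal C$. The whole of $m\,u$ can then be erased.

If $z=m$, use M7. If $z\ne m,f$, or if $z=f$ and $u$ is empty, the last pair is loose. If some particle precedes a trigger, use M6 to bring a trigger immediately to the right of a particle, which gives a loose pair.

In the remaining case, $z=f$ and all triggers precede all particles. Move the triggers to the marker and convert them to $e_0$ by M6 and M5. The load is now at most $r(r+1)/2\le r^2$. Move the marker $r^2+1\le n$ steps to the left by M1.

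The number of charges never exceeds the load, so M2 can always store all of them in the new cells while leaving the first cell uncharged. The rightmost particle can then advance by M3 or be absorbed by M4. Repeat until no particle remains. Finally, create a trigger by M5 and move it to $f$, where it forms a loose pair.

In every case the blank interval grows, and the letters beyond it are unchanged. Induction completes the proof. ∎

*Proof of Theorem 4.* Draw a configuration from the diagonal of $\rho^{\rm can}$. By Lemma 3(a), any $r$ specified sites are all nonblank with probability at most $(1-\delta)^r$, conditioned on any letters elsewhere. Choose $n_0$ such that $\sum_{n\ge n_0}(1-\delta)^{\sqrt n}\le1/2$, and put $n_1=\lfloor N^{2/3}\rfloor$.

For large $N$, take $\lfloor N/2n_1\rfloor$ disjoint windows of $2n_1$ sites. Call a window *favorable* if, counting from its first site, the hypotheses of Lemma 5 hold for $n\le n_1$. This event depends only on the letters in the window. Conditioned on the letters outside, it has probability at least $\delta^{n_0}/2$. The probability that no window is favorable is therefore at most $(1-\delta^{n_0}/2)^{\lfloor N/2n_1\rfloor}$.

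The probability that the ring contains a run of $\mathcal C$ of length at least $\sqrt{n_1}$ is at most $N(1-\delta)^{\sqrt{n_1}}$. Outside these two events, Lemma 5 applies starting from a favorable window. Both probabilities are at most $Ce^{-cN^{1/3}}$. ∎
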